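# Learning in Multi-Follower Bayesian Stackelberg Games From Actions Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a leader with $L$ actions who plays $T$ rounds against $n$ followers. Each follower has $A$ actions and one of $K$ private types, drawn from an *unknown* distribution, and the leader observes only the followers' actions. The known regret upper bounds are exponential in $n$ or $L$, whereas the known lower bound is $\Omega(\sqrt{\min\{L,nK\}T})$. We show that this gap is governed by *correlation* among types. If types may be correlated, exponential regret is unavoidable: the minimax regret is $K^{n/2}\sqrt T$ when $L\ge n$, and $(\Theta(nKA/L))^{(L-1)/2}\sqrt T$ when $n\gg L\log A$, up to polynomial and logarithmic factors. If types are independent, we give an algorithm with regret $\widetilde O(\sqrt{nK\min\{K,L\}T})$. This is optimal up to logarithms whenever $L\ge K$, and whenever $n$ or $L$ is constant.

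## 1 Introduction

In a *Bayesian Stackelberg game* (BSG), a leader announces a mixed strategy to followers whose preferences are private. Many applications have several followers, such as a platform that sets one policy for all its users. The leader seldom knows how types are distributed, and must learn this by playing.

Personnat et al. (2025) introduced online learning in multi-follower BSGs with known payoffs. Under *type feedback*, where types are disclosed after each round, they obtain regret $\widetilde O(\sqrt{LT})$, even for correlated types. Under the more natural *action feedback*, their upper and lower bounds are
$$O\Big(\min\Big\{\sqrt{n^LK^LA^{2L}LT\log T},\;K^n\sqrt T\log T\Big\}\Big)\qquad\text{and}\qquad\Omega\Big(\sqrt{\min\{L,nK\}\,T}\Big).$$
This leaves a basic question open: *is it exponentially harder to learn from actions than from types?* We prove that the answer is yes for correlated types and no for independent types.

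### 1.1 Original Contributions

We begin with a negative result. For correlated types, both the exponential dependence on $n$ and that on $L$ are necessary. With $L=n$, two types and two actions per follower, regret is linear for $2^{n-1}/n$ rounds.

We then give an algorithm for followers that form mutually independent groups. It runs in *epochs*, each with three steps.

- It chooses a distribution over the surviving commitments that is informative about all groups at once.
- It estimates the probability of each observable set of types, with greater absolute precision for rarer sets.
- It discards the commitments that these estimates show to be suboptimal.

The table gives $W$ such that the regret is $\sqrt{WT}$ for large $T$, ignoring constants and logarithms. Here $d=L-1$. In every row, the previous bounds were $\min\{L,nK\}\lesssim W\lesssim\min\{L(nKA^2)^L,K^{2n}\}$.

| Types | Regime | Lower bound | Upper bound |
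|---|---|---|---|
| independent | $L\ge K$ | $nK^2$ | $nK^2$ |
| independent | $L<K$ | $nK+KL+nL^2$ | $nKL$ |
| correlated | $L\ge n$ | $K^{n-1}/n$ | $nK^{n+1}$ |
| correlated | $n>4d\lceil\log_2A\rceil$ | $(nKA/(16d))^d$ | $d\,(enKA/d)^d$ |

Section 4.3 states the gaps that remain. We bound regret and make no claim about running time, as the offline problem is NP-hard already for one follower (Conitzer and Sandholm, 2006).

### 1.2 Related Works

Our starting point is Bollini et al. (2026), who study a different problem: one follower with unknown payoffs. Their algorithm, like that of Bacchiocchi et al. (2025), confines each epoch to nearly optimal commitments, so that the costly observation of rare types causes little regret. We keep this scheme, but replace their probability threshold for rare types with weights that need no type feedback. Their lower bound rotates action labels across types to make the feedback uninformative. Our lower bounds use similar symmetries.

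For one follower with known payoffs, Balcan et al. (2015) obtain $\widetilde O(T^{2/3})$ regret from actions. Bernasconi et al. (2023) and Balcan et al. (2025) reach $\widetilde O(\sqrt T)$ through linear bandits. With $n$ followers, that reduction has dimension $K^n$. General methods based on Hellinger distance (Foster et al., 2021) can exploit product structure, but we know of no application of them to this problem.

Several tools are borrowed. Optimal designs are due to Kiefer and Wolfowitz (1960). See Lattimore and Szepesvári (2020) for their use in elimination and for multi-task lower bounds, and Zhou et al. (2021) for variance-weighted regression. Moving mass between adjacent thresholds goes back to Kleinberg and Leighton (2003), and Cesa-Bianchi et al. (2023) use a two-dimensional version. Moment matching for the $\ell_1$ norm comes from Lepski et al. (1999) and Cai and Low (2011). Here we apply it against an adaptive learner.

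## 2 Preliminaries

### 2.1 Multi-Follower Bayesian Stackelberg Games

Let $K,A,L\ge2$, and write $[k]=\{1,\dots,k\}$. The leader chooses a *commitment* $x$ in the simplex $\Delta_L$. Follower $i\in[n]$ has a type $\theta_i\in[K]$ and actions $0,\dots,A-1$. With payoffs $v_{i,\theta_i}(\ell,a)\in[0,1]$, the follower plays
$$b_i(x,\theta_i)\in\arg\max_a\sum_{\ell} x_\ell\, v_{i,\theta_i}(\ell,a).$$
The leader's payoff $u(\ell,a_1,\dots,a_n)\in[0,1]$ is arbitrary. For a distribution $\mu$ on $[K]^n$, let
$$U(x)=\mathbb E_{\theta\sim\mu}\sum_\ell x_\ell\,u\big(\ell,b_1(x,\theta_1),\dots,b_n(x,\theta_n)\big),\qquad \mathrm{OPT}=\sup_xU(x).$$

**Tie-Breaking.** A follower cannot in general break ties in the leader's favor, since the leader's payoff depends on the other private types. We therefore treat the functions $b_i$ as a known part of the game. Our lower bounds hold for *every* choice of these functions. For the upper bounds we assume that each set $\{x:b_i(x,\theta)=a\}$ is convex. This holds for fixed priorities. It also holds when ties are resolved first by a secondary linear payoff, which covers leader-favoring ties for $n=1$.

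**Response Maps.** The *response map* of $x$ is $(b_i(x,\theta))_{i\in[n],\theta\in[K]}$. The next count sharpens the one of Personnat et al. Similar counts are known for maxout networks (Montúfar et al., 2022).

**Lemma 2.1.** *Let $d=\min\{L-1,nK\}$. There are at most $Q:=\binom{nK}{d}A^d\le(enKA/d)^d$ response maps.*

### 2.2 Online Learning With Action Feedback

The leader knows the game but not $\mu$. In each round $t\in[T]$, with $T\ge2$:

1. The leader commits to $x_t$.
2. A fresh type profile $\theta_t\sim\mu$ is drawn.
3. The leader observes $b_i(x_t,\theta_{t,i})$ for every $i$.

The *regret* is $R_T=T\cdot\mathrm{OPT}-\mathbb E\sum_tU(x_t)$.

## 3 A Negative Result With Correlated Types

**Theorem 3.1.** *Let $d=L-1$, and define $M$ and $J$ in either of two ways:*

*(i) if $L\ge n$, then $M=K^{n-1}/n$ and $J=n-1$;*

*(ii) if $n\ge L$, then $M=(nKB/(8d))^d$ and $J=d(1+\lceil\log_2A\rceil)$, where $B=\min\{A-1,\,2^{\lfloor(n-1)/(4d)\rfloor}\}$.*

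*Suppose $M\ge2$. Let $\gamma=1$ if $K=2$, and $\gamma=(K\sqrt n)^{-J}$ otherwise. There are payoffs such that, for every $T$ and every algorithm, some $\mu$ gives*
$$R_T\ge\tfrac1{40}\min\{\gamma T,\sqrt{MT}\}.$$

The idea is clearest for $K=2$ and $L\ge n$. Follower $i<n$ reveals their type only when $x_i$ lies in a short interval above $1/(j+1)$, so at most $j$ of them do so at once. The last follower always reveals their type, and the leader is paid the parity of all actions. Types are uniform, except for a bias in the joint parity of the last follower and a hidden set of $j$ others. Unless the leader exposes exactly that set, the feedback is the same as under uniform types. The leader thus faces a bandit with $\binom{n-1}{j}$ arms. Appendix B gives the proof.

## 4 No-Regret With Independent Types

Suppose that the followers are partitioned into known *groups*, and that the type tuples of different groups are independent. Singleton groups give independent types, while one group allows any correlation. Let $\Theta$ be the disjoint union of the sets $[K]^G$ over the groups $G$, and let $D=|\Theta|$. Thus $D=nK$ and $D=K^n$ in these two cases.

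A commitment $x$ partitions $[K]^G$ according to the actions that the group plays. We call the parts *cells*, denote this partition by $\Pi_G(x)$, and put $\Pi(x)=\bigcup_G\Pi_G(x)$. In each round the leader learns one cell per group. Let $\mathcal S=\bigcup_x\Pi(x)$. For a cell $S$, let $\mu(S)$ be its probability and $e_S\in\mathbb R^\Theta$ its indicator vector.

The algorithm maintains an estimate $c(S)$ of $\sqrt{\mu(S)}$ and a radius $r(S)>0$. It stops when the $T$ rounds are over.

> **Algorithm 1**
> 1. Set $\mathcal X_1=\Delta_L$. Set $c(S)=0$ and $r(S)=1$ for all $S\in\mathcal S$.
> 2. For $h=1,2,\dots$, with $\epsilon_h=2^{-h}\sqrt D$:
>    - $\widehat U_h\gets\texttt{Estimate}(\mathcal X_h,h)$;
>    - $\mathcal X_{h+1}\gets\texttt{Prune}(\mathcal X_h,\widehat U_h,\epsilon_h)$.

### 4.1 The `Estimate` Procedure

A cell is *live* in epoch $h$ if it belongs to $\Pi(x)$ for some $x\in\mathcal X_h$. Define
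$$w(S)=(c(S)+r(S))^2,\qquad F(x)=\sum_{S\in\Pi(x)}\frac{e_Se_S^\top}{w(S)}.$$
Exploring each group in turn would waste rounds. The next lemma gives one design for all groups. We write $V^+$ for the pseudoinverse of $V$.

**Lemma 4.1.** *There is a finitely supported distribution $\pi$ on $\mathcal X_h$ such that, with $V=\mathbb E_{x\sim\pi}F(x)$, every live $e_S$ lies in the range of $V$, and $\operatorname{tr}(V^+F(x))\le D$ for all $x\in\mathcal X_h$.*

> **Algorithm 2** (`Estimate`), with $k_0=\lceil8\ln(|\mathcal S|T^2)\rceil$ and $N_h=144\cdot4^h$
> 1. Compute $w$, $\pi$ and $V$ as above.
> 2. Play $k_0$ blocks of $N_h$ rounds, drawing each $x_t$ independently from $\pi$.
> 3. For each live cell $S$, let $S_t$ be the cell observed for its group in round $t$, and put $Y_t(S)=e_S^\top V^+e_{S_t}/w(S_t)$. Let $\widehat p(S)$ be the median of the block averages of $Y_t(S)$, clipped to $[0,1]$.
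> 4. For each live $S$, put $\rho(S)=2\sqrt{e_S^\top V^+e_S/(N_hw(S))}$. Update $c(S)\gets\sqrt{\widehat p(S)}$ and $r(S)\gets r(S)/4+3\rho(S)$.
> 5. Return $\widehat U_h(x)$, the leader's expected payoff if each group independently draws $S\in\Pi_G(x)$ with probability proportional to $c(S)^2$ (uniformly if these all vanish).

Call an epoch *accurate* if, at its end, $|c(S)-\sqrt{\mu(S)}|\le r(S)$ for all its live cells.

**Lemma 4.2.** *Given that all earlier epochs were accurate, epoch $h$ is accurate with probability at least $1-T^{-2}$. In that case $|\widehat U_h(x)-U(x)|\le2\epsilon_h$ for all $x\in\mathcal X_h$.*

Working with square roots makes the errors of different groups add in squares. This is what yields the factor $\sqrt n$ in the regret.

### 4.2 The `Prune` Procedure

This procedure uses no rounds. It returns
$$\mathcal X_{h+1}=\Big\{x\in\mathcal X_h:\ \widehat U_h(x)\ge\sup_{x'\in\mathcal X_h}\widehat U_h(x')-5\epsilon_h\Big\}.$$
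The guarantee below applies to any estimator.

**Lemma 4.3.** *Let $\epsilon_h=2^{-h}\epsilon_0$ with $\epsilon_0\ge1$. Suppose that epoch $h$ lasts at most $W/\epsilon_h^2$ rounds and plays only in $\mathcal X_h$. Suppose also that, with probability at least $1-1/T$, every completed epoch satisfies $|\widehat U_h-U|\le2\epsilon_h$ on $\mathcal X_h$. Then $R_T\le72\sqrt{WT}+1$.*

### 4.3 Theoretical Guarantees

**Theorem 4.4.** *Algorithm 1 has regret $R_T\le864\sqrt{k_0DT}+1$. In particular:*

*(i) for independent types, $R_T=O\big(\sqrt{nKT\,(\min\{K,L\ln(KA)\}+\ln(nT))}\big)$;*

*(ii) for arbitrary $\mu$, $R_T=O\big(\sqrt{K^nT\,(nK+\ln T)}\big)$.*

*A variant that samples each response map separately has regret $O(\sqrt{QT\ln(QLT)})$ for arbitrary $\mu$.*

The last bound follows Personnat et al. in treating response maps as arms, and its gain comes mainly from Lemma 2.1. We complement part (i) as follows.

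**Theorem 4.5.** *Let $K\ge6$, $K'=\min\{K,L\}$ and $T\ge nK^3$. There is a game such that, for every algorithm, some product distribution $\mu$ gives*
$$R_T=\Omega\left(\sqrt T\cdot\max\left\{\sqrt{nK},\ \sqrt{KK'},\ \frac{K'\sqrt n}{\ln^2K\,\sqrt{\ln(2n)}}\right\}\right).$$

The third term is the delicate one. Hiding one perturbed follower among unperturbed ones does not work, because a perturbation is easier to detect than to learn. We instead perturb every follower. One of them is more valuable than the rest, yet its perturbation has the same low-order moments.

**On the Tightness of Theorem 4.4.** For independent types, the bounds match up to logarithms if $L\ge K$, or if $n$ or $L$ is constant. Otherwise they differ by $\min\{\sqrt n,\sqrt L,\sqrt{K/L}\}\le K^{1/4}$, up to logarithms. For correlated types and large $T$, they match up to $\operatorname{poly}(n,K,\log T)$ if $L\ge n$. If $n>4(L-1)\lceil\log_2A\rceil$, they match up to $2^{O(L)}$ and logarithms. Between these two regimes, the lower bound may lose a further factor $A^{(L-1)/2}$. We do not close these residual gaps.

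## References

- P. Auer, N. Cesa-Bianchi, Y. Freund, R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM J. Comput.*, 2002.
- F. Bacchiocchi, M. Castiglioni, A. Marchesi, N. Gatti. Regret minimization for piecewise linear rewards: Contracts, auctions, and beyond. arXiv:2503.01701, 2025.
- M.-F. Balcan, A. Blum, N. Haghtalab, A. Procaccia. Commitment without regrets: Online learning in Stackelberg security games. *EC*, 2015.
- M.-F. Balcan et al. Nearly-optimal bandit learning in Stackelberg games with side information. Preprint, 2025.
- M. Bernasconi et al. Optimal rates and efficient algorithms for online Bayesian persuasion. *ICML*, 2023.
- M. Bollini, F. Bacchiocchi, S. Coutts, M. Castiglioni, A. Marchesi. Learning in Bayesian Stackelberg games with unknown follower's types. arXiv:2602.00771, 2026.
- T. Cai, M. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.*, 2011.
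- N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, S. Leonardi. Repeated bilateral trade against a smoothed adversary. *COLT*, 2023.
- V. Conitzer, T. Sandholm. Computing the optimal strategy to commit to. *EC*, 2006.
- D. Foster, S. Kakade, J. Qian, A. Rakhlin. The statistical complexity of interactive decision making. Preprint, 2021.
- J. Kiefer, J. Wolfowitz. The equivalence of two extremum problems. *Canad. J. Math.*, 1960.
- R. Kleinberg, T. Leighton. The value of knowing a demand curve. *FOCS*, 2003.
- T. Lattimore, C. Szepesvári. *Bandit Algorithms*. Cambridge University Press, 2020.
- O. Lepski, A. Nemirovski, V. Spokoiny. On estimation of the $L_r$ norm of a regression function. *Probab. Theory Relat. Fields*, 1999.
- G. Montúfar, Y. Ren, L. Zhang. Sharp bounds for the number of regions of maxout networks and vertices of Minkowski sums. *SIAM J. Appl. Algebra Geom.*, 2022.
- G. Personnat, T. Lin, S. Hossain, D. Parkes. Learning to play multi-follower Bayesian Stackelberg games. Preprint, 2025.
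- D. Zhou, Q. Gu, C. Szepesvári. Nearly minimax optimal reinforcement learning for linear mixture Markov decision processes. *COLT*, 2021.

## A Proofs Omitted from Section 2, and Two Tools

**Proof of Lemma 2.1.** The case $d=nK$ is trivial, so let $d=L-1$. For each response map $\sigma$, pick a commitment $p_\sigma$ that induces it. For $e=(i,\theta)$, let $C_{e,a}$ be the convex hull of $\{p_\sigma:\sigma_e=a\}$. By our convexity assumption, $b_i(\cdot,\theta)=a$ on $C_{e,a}$.

Let $z_\sigma$ be the point of least Euclidean norm in $\bigcap_eC_{e,\sigma_e}$. Its response map is $\sigma$. In the $d$-dimensional affine hull of $\Delta_L$, the convex set $\{z:\|z\|<\|z_\sigma\|\}$ misses this intersection. By Helly's theorem, it already misses $\bigcap_{e\in E}C_{e,\sigma_e}$ for some set $E$ of $d$ indices. Then $z_\sigma$ is the unique point of least norm in the latter set. Hence $(E,\sigma|_E)$ determines $\sigma$, and there are $\binom{nK}{d}A^d$ such pairs. ∎

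Both lower bounds use the following form of an argument of Auer et al. (2002).

**Lemma A.1.** *Consider type distributions indexed by $0,\dots,M$, with $M\ge2$, and disjoint sets of commitments $Z_1,\dots,Z_M$. Suppose that the one-round feedback laws under $0$ and $k$ coincide outside $Z_k$, and have KL divergence at most $\zeta$ inside it. Let $N_k$ count the rounds with $x_t\in Z_k$. If $\zeta T\le M/8$, then $\frac1M\sum_k\mathbb E_kN_k\le3T/4$.*

*Proof.* The chain rule and Pinsker's inequality give $\mathbb E_kN_k\le\mathbb E_0N_k+T\sqrt{\zeta\,\mathbb E_0N_k/2}$. Since $\sum_kN_k\le T$, Jensen's inequality bounds the average by $T/M+T\sqrt{\zeta T/(2M)}\le3T/4$. ∎

**Threshold Payoffs.** Any affine function of $x$ can serve as the expected payoff of an action, after a rescaling common to all actions. Given an affine function $y(x)$ and thresholds $\tau_1<\dots<\tau_{A-1}$, give action $a$ the payoff $\sum_{c\le a}(y(x)-\tau_c)$. The best response is then the number of thresholds below $y(x)$. A tie occurs only when $y(x)=\tau_c$, and it is between $c-1$ and $c$.

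## B Proofs Omitted from Section 3

We call a game a *staircase* if the following hold.

- Follower $n$ plays $1$ when of type $1$, and $0$ otherwise.
- For each $i<n$ and each $x$, there are an integer $\alpha$ and a *state* $\kappa_i(x)\in\{0,\dots,K-1\}$ such that the types $\theta\le\kappa_i(x)$ play $\alpha+1$ and the other types play $\alpha$.
- The leader's payoff is $(1+(-1)^{a_1+\dots+a_n})/2$.

Follower $i$ is *split* at $x$ if $\kappa_i(x)>0$. Let $j$ be the largest number of followers $i<n$ split at once. Let $\mathcal M$ be the set of vectors $\kappa(x)$ with exactly $j$ nonzero entries.

**Lemma B.1.** *Let $\gamma_j=1$ if $K=2$, and $\gamma_j=(K\sqrt n)^{-j}$ otherwise. In a staircase with $|\mathcal M|\ge2$, every algorithm has $R_T\ge\frac1{40}\min\{\gamma_jT,\sqrt{|\mathcal M|T}\}$ for some $\mu$.*

*Proof.* **The distributions.** Let $\beta=1/2$ if $K=2$, and $\beta=1/(2K\sqrt n)$ otherwise, so that $\gamma_j=(2\beta)^j$. Let $q$ put mass $\beta$ on each of the types $2,\dots,K-1$, and divide the rest equally between types $1$ and $K$. Every type has mass at least $\beta$. For $k\in[K-1]$, the prefix mass $p_k=q([k])$ satisfies $|p_k-\frac12|\le\frac1{4\sqrt n}$. Hence $4p_k(1-p_k)\ge1-\frac1{4n}$.

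Let $\mu^0=q^{\otimes(n-1)}\otimes\frac12(\delta_1+\delta_2)$. For $\kappa\in\mathcal M$, define the signed measure
$$\nu^\kappa=\pm\Big(\bigotimes_{i<n}\nu_i\Big)\otimes\tfrac12(\delta_1-\delta_2),\qquad \nu_i=\begin{cases}\beta(\delta_{\kappa_i}-\delta_{\kappa_i+1})&\kappa_i>0,\\ q&\kappa_i=0.\end{cases}$$
It has total mass zero, and $|\nu^\kappa|\le\mu^0$ pointwise. So $\mu^\kappa=\mu^0+\lambda\nu^\kappa$ is a distribution for $0\le\lambda\le1/2$. Put $\Delta=\lambda\gamma_j$ and $Z_\kappa=\{x:\kappa(x)=\kappa\}$.

**Utilities.** Under $\mu^0$, the action of follower $n$ is an independent fair bit, so $U\equiv1/2$.

The image of $\nu^\kappa$ under the responses to $x$ is a product measure. If $\kappa_i>0$, its $i$-th factor vanishes unless $\kappa_i(x)=\kappa_i$. Since at most $j$ followers are split, the image vanishes outside $Z_\kappa$. There, the feedback and the utility are the same as under $\mu^0$.

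For $x\in Z_\kappa$, the integral of $(-1)^{a_1+\dots+a_n}$ against the image is $\pm(2\beta)^j$. Choose the sign of $\nu^\kappa$ so that this is positive for some $x\in Z_\kappa$. Then $\mathrm{OPT}=(1+\Delta)/2$ under $\mu^\kappa$, and each round outside $Z_\kappa$ costs $\Delta/2$.

**Information.** For $x\in Z_\kappa$, let $P$ and $\bar\nu$ be the images of $\mu^0$ and $\nu^\kappa$. Since $P+\lambda\bar\nu\ge P/2$, bounding KL by $\chi^2$ gives
$$\mathrm{KL}(P\,\|\,P+\lambda\bar\nu)\le2\lambda^2\sum_a\frac{\bar\nu(a)^2}{P(a)}=2\lambda^2\prod_{i:\kappa_i>0}\frac{4\beta^2}{4p_{\kappa_i}(1-p_{\kappa_i})}\le\frac83\Delta^2\le3\Delta^2.$$
Take $\Delta=\min\{\gamma_j/2,\sqrt{|\mathcal M|/(24T)}\}$. By Lemma A.1, some $\mu^\kappa$ gives $R_T\ge\Delta T/8$, which proves the claim. ∎

**Proof of Theorem 3.1.** We build staircases from *rings*. A ring is an ordered list of $f$ followers, together with one coordinate of $x$. List its $fK$ follower–type pairs lexicographically, and repeat this list $A-1$ times. We call each entry a *tick* and each repetition a *pass*. Assign strictly increasing times to the ticks, and use the times of a pair as its thresholds on that coordinate.

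Under any tie-breaking, the ticks taken at $x$ form an initial segment of the list. So the staircase condition holds, and at most one follower of the ring is split. One pass visits all $f(K-1)$ split states of the ring, each on an open interval. Ticks that we do not place below get times larger than $1$, and so do all thresholds of unused followers.

*(i)* Fix $j\in[n-1]$. Make each follower $i<n$ a ring on $x_i$, with its first pass inside $(\frac1{j+1},\frac1j)$. At most $j$ coordinates exceed $\frac1{j+1}$, so at most $j$ followers are split. Every state vector with $j$ nonzero entries is attained, by putting the leftover probability on action $L$. Thus $|\mathcal M|=\binom{n-1}{j}(K-1)^j$. These numbers sum to $K^{n-1}-1$ over $j\in[n-1]$. Since $K^{n-1}\ge n$, the largest is at least $K^{n-1}/n$.

*(ii)* Let $g=\lfloor(n-1)/d\rfloor$, so that $g\ge n/(2d)$. Let $p=\min\{\lfloor g/4\rfloor,\lceil\log_2(A-1)\rceil\}$, so that $B=\min\{A-1,2^p\}$. To each of the coordinates $x_1,\dots,x_d$ attach $p$ *slow* rings of two followers, and one *fast* ring of $g-2p\ge g/2$ followers.

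Each slow ring has at least two split states. We can therefore choose $B$ distinct tuples of split states for the slow rings of a coordinate. Divide $(0,1/d)$ into $B$ consecutive stages. In each stage, the slow rings first advance to the next tuple, which takes each of them less than one pass. The fast ring then makes one pass. As $B\le A-1$, no ring runs out of ticks.

The $d$ coordinates can be chosen independently in $(0,1/d)$. Hence $j=d(p+1)\le J$, and
$$|\mathcal M|\ge\big(g(K-1)B/2\big)^d\ge\big(nKB/(8d)\big)^d.$$
In both cases, Lemma B.1 concludes the proof. ∎

## C Proofs of the Regret Bound

**Proof of Lemma 4.1.** There are finitely many matrices $F(x)$. Restrict them to the span $E$ of the live vectors $e_S$, on which their average is positive definite. Let $\pi$ maximize $\log\det V$ on $E$. Moving $\pi$ towards a point mass at $x$ cannot increase this objective. Differentiating gives $\operatorname{tr}(V^+(F(x)-V))\le0$, so $\operatorname{tr}(V^+F(x))\le\dim E\le D$. ∎

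**Proof of Lemma 4.2.** For a function $f$ on cells, write $\|f\|_x^2=\sum_{S\in\Pi(x)}f(S)^2$.

*Radii.* Initially $\|r\|_x\le\sqrt D=\epsilon_0$. For $x\in\mathcal X_h$, Lemma 4.1 gives
$$\|\rho\|_x^2=4\operatorname{tr}(V^+F(x))/N_h\le\epsilon_h^2/36.$$
By induction, the updated radii satisfy $\|r\|_x\le\epsilon_{h-1}/4+\epsilon_h/2=\epsilon_h$.

*Estimates.* Let $c,r$ be the values at the start of the epoch. By hypothesis, or by initialization if $h=1$, we have $|c(S)-\sqrt{\mu(S)}|\le r(S)$ for all live $S$. In particular $w(S)\ge\mu(S)$.

Let $\boldsymbol\mu\in\mathbb R^\Theta$ list the distributions of the groups, so that $\mu(S)=e_S^\top\boldsymbol\mu$. The matrix $V^+$ is block diagonal across groups. Hence, for live $S$,
$$\mathbb EY_t(S)=\mathbb E_{x\sim\pi}\sum_{S'\in\Pi(x)}\frac{e_S^\top V^+e_{S'}}{w(S')}\,e_{S'}^\top\boldsymbol\mu=e_S^\top V^+V\boldsymbol\mu=\mu(S),$$
$$\mathbb EY_t(S)^2=\mathbb E_{x\sim\pi}\sum_{S'\in\Pi(x)}\mu(S')\frac{(e_S^\top V^+e_{S'})^2}{w(S')^2}\le e_S^\top V^+VV^+e_S=e_S^\top V^+e_S.$$
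By Chebyshev's inequality, a block average errs by more than $\sqrt{w(S)}\,\rho(S)$ with probability at most $1/4$. By Hoeffding's inequality, the median does so with probability at most $e^{-k_0/8}$. So, with probability at least $1-T^{-2}$, no live cell has such an error.

On this event, fix $S$ and omit it from the notation. Let $s=\sqrt\mu$, $c'=\sqrt{\widehat p}$ and $\eta=|c'-s|$. Then
$$\eta(c'+s)=|\widehat p-\mu|\le(c+r)\rho\le(s+2r)\rho\le(c'+s)\rho+2r\rho.$$
If $\eta>\rho$, then $c'+s\ge\eta$ gives $(\eta-\rho)^2\le2r\rho$. In either case,
$$\eta\le\rho+\sqrt{2r\rho}\le r/4+3\rho.$$
The epoch is therefore accurate.

*Utilities.* Fix $x\in\mathcal X_h$. For each group, let $s_G$ and $c_G$ list $\sqrt{\mu(S)}$ and the updated $c(S)$ over $S\in\Pi_G(x)$. Let $\widehat s_G$ list the square roots of the probabilities used in Step 5. Both $s_G$ and $\widehat s_G$ are nonnegative unit vectors. Also
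$$\|\widehat s_G-c_G\|=\big|1-\|c_G\|\big|\le\|s_G-c_G\|,$$
so $\|\widehat s_G-s_G\|\le2\|c_G-s_G\|$. Consequently,
$$\Big\|\bigotimes_G\widehat s_G-\bigotimes_Gs_G\Big\|^2=2-2\prod_G\langle\widehat s_G,s_G\rangle\le\sum_G\|\widehat s_G-s_G\|^2\le4\|r\|_x^2\le4\epsilon_h^2.$$
By independence of the groups, $\bigotimes_Gs_G$ is the square root of the true law of the observed cells. Total variation is at most the Euclidean distance between square roots, and payoffs lie in $[0,1]$. Hence $|\widehat U_h(x)-U(x)|\le2\epsilon_h$. ∎

**Proof of Lemma 4.3.** The failure event contributes at most $1$, so assume that it does not occur.

We show by induction that $\mathcal X_{h+1}$ contains every $x$ with $U(x)\ge\mathrm{OPT}-\epsilon_h$. Such an $x$ lies in $\mathcal X_h$, and
$$\widehat U_h(x)\ge\mathrm{OPT}-3\epsilon_h\ge\sup_{\mathcal X_h}\widehat U_h-5\epsilon_h,$$
so it survives. Therefore $\sup_{\mathcal X_h}U=\mathrm{OPT}$ for every $h$. It follows that each $x\in\mathcal X_{h+1}$ has $U(x)\ge\sup_{\mathcal X_h}\widehat U_h-7\epsilon_h\ge\mathrm{OPT}-9\epsilon_h$.

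A round of epoch $h$ thus costs at most $9\epsilon_{h-1}=18\epsilon_h$. This also holds for $h=1$, since $\epsilon_0\ge1$. Summing two geometric series bounds the total by
$$18\sum_h\min\{W/\epsilon_h,\;T\epsilon_h\}\le72\sqrt{WT}.\qquad∎$$

**Proof of Theorem 4.4.** Epoch $h$ lasts $144k_0D/\epsilon_h^2$ rounds, and there are at most $T$ epochs. Lemmas 4.2 and 4.3 give the first bound.

A single follower has at most $2^K$ cells. By Lemma 2.1 with $n=1$, that follower also has at most $K(KA)^{L-1}$ cells. Thus $|\mathcal S|\le n\min\{2^K,(KA)^L\}$ for singleton groups, which proves (i). For a single group, every cell is a product of $n$ subsets of $[K]$. So $|\mathcal S|\le2^{nK}$, which proves (ii).

For the variant, let $\epsilon_h=2^{-h}$. For each response map $\sigma$ occurring in $\mathcal X_h$, play one commitment of $\mathcal X_h$ with that map for $4^h\lceil\ln(2QLT^2)\rceil$ rounds. For every $\ell$, let $\widehat U(\sigma,\ell)$ be the average of $u(\ell,a_t)$ over these rounds, where $a_t$ is the observed action profile. Put $\widehat U_h(x)=\sum_\ell x_\ell\widehat U(\sigma,\ell)$ whenever $x$ has map $\sigma$. By Hoeffding's inequality, all these averages are within $2\epsilon_h$ of their means with probability at least $1-T^{-2}$. Apply Lemma 4.3 with $W=Q\lceil\ln(2QLT^2)\rceil$. ∎

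## D Proof of Theorem 4.5

**Building the game.** Fix integers $m,s\ge1$ and $b\ge2$ with
$$2m-1\le n,\qquad s\le L-1,\qquad 2s(b+1)\le K.$$
Only actions $0$ and $1$ are used, the others being strictly dominated. There are $m$ *workers* and $m-1$ *helpers*. All followers other than the workers have a deterministic type.

Helper $i$ has the single threshold $i/(2m)$ on $x_1$, and plays $1$ above it. The worker whose index is one plus the sum of the helpers' actions is *selected*. The leader's payoff is the action of the selected worker.

Each worker has $s$ *tracks*. Track $j$ reads $y_j(x)$, where $y_1=x_1$ and $y_j=x_1+x_j/(8m)$ for $j\ge2$. It has $2(b+1)$ types $k^\pm$, for $k\in[b+1]$, and thresholds
$$\tau_1'<\tau_1<\tau_2'<\tau_2<\dots<\tau_{b+1}'<\tau_{b+1}.$$
Type $k^+$ plays $1$ above $\tau_k$ and $0$ below it. Type $k^-$ plays $1$ below $\tau_k'$ and $0$ above it. Put $c_i=(2i-1)/(4m)$ and $\omega=1/(32ms)$. The thresholds of worker $i$ lie in $(c_i,c_i+\omega)$ on track $1$, and in $(c_i+\omega,c_i+2\omega)$ on the other tracks.

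The types $k^+$ that play $1$ form a prefix, whose length we call the *position* of the track. The *baseline* distribution of a worker is uniform on its $2s(b+1)$ types. The following facts hold under any tie-breaking.

1. **At baseline, a worker plays $1$ with probability in $[1/3,1/2]$.** Types $k^+$ and $k^-$ never both play $1$. They both play $0$ for at most one $k$ per track.
2. **If a track of worker $i$ has its position in $[b]$, then $i$ is selected.** In this case $x_1\in[c_i-\frac1{8m},c_i+\frac1{16m}]\subset(\frac{i-1}{2m},\frac i{2m})$.
3. **For every worker, every vector of positions in $[b]^s$ is attained with baseline probability exactly $1/2$.** For position $k$, choose $y_j\in(\tau_k,\tau'_{k+1})$. This needs $x_1\le1/2$ and $0<x_j<1/(2s)$ for $2\le j\le s$. The leftover probability goes to action $L$.
4. **Moving mass $\Delta$ from $(k+1)^+$ to $k^+$ raises the probability of action $1$ by $\Delta$ at position $k$, and changes nothing at other positions.**

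In the first two parts below, $\Delta\le1/K$ because $T\ge nK^3$. So the perturbations are valid, and $s\Delta\le1/6$. All workers' action probabilities then lie in $[1/3,2/3]$, where a shift of $\Delta$ has KL divergence at most $\frac92\Delta^2$.

**The first term.** Take $m=\lceil n/2\rceil$, $s=1$ and $b=\lfloor K/2\rfloor-1\ge K/4$. Instance $(i,k)\in[m]\times[b]$ applies Fact 4 to worker $i$ at position $k$, with $\Delta=\sqrt{mb/(36T)}$. Let $Z_{i,k}$ be the set of commitments at which worker $i$ has position $k$. These sets are disjoint by Fact 2, and each round outside $Z_{i,k}$ costs at least $\Delta$. By Lemma A.1, some instance has $R_T\ge\Delta T/4=\Omega(\sqrt{nKT})$.

**The second term.** Take $m=1$, $s=\min\{L-1,\lfloor K/6\rfloor\}\ge K'/12$ and $b=\lfloor K/(2s)\rfloor-1\ge K/(4s)$. Draw an independent uniform position in $[b]$ for each track, and apply Fact 4 there with $\Delta=\sqrt{b/(36T)}$. A round costs at least $\Delta$ for each track that is not at its hidden position.

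Fix a track and the hidden positions of all the others. Apply Lemma A.1, with distribution $0$ leaving this track unperturbed. On average, the track is misplaced in at least $T/4$ rounds. Summing over tracks, the average regret is at least $s\Delta T/4=\Omega(\sqrt{KK'T})$.

**The third term.** Take $m=\lceil n/2\rceil$, $b=2$, and $s$ as in the second part. Let $k=\lceil\log_4(16s)\rceil$. If $m<8$, the second term dominates the third, up to a constant. If $s<8\pi^2k^4\ln(16m)$, then $K'=O(\ln^4K\ln(2n))$, and the first term dominates. Assume that neither holds.

Let $\Delta=\sqrt{m/(96T)}$, so that $\Delta\le1/(12s)$. Given $z\in[-1,1]^{m\times s}$, add
$$\Delta z_{ij}\,(\delta_{1^+}-2\delta_{2^+}+\delta_{3^+})$$
to the baseline on track $j$ of worker $i$. The result is a distribution. The probability of action $1$ changes by $\Delta z_{ij}$ at position $1$, by $-\Delta z_{ij}$ at position $2$, and by zero elsewhere. It always lies in $[1/4,7/12]$. By Facts 1 and 3, the best utility among commitments that select worker $i$ is $\frac12+\Delta H_i$, where $H_i=\sum_j|z_{ij}|$.

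*Priors.* Consider the two laws of $\cos\varphi$ obtained when $\varphi$ has density $(1\pm\cos2k\varphi)/\pi$ on $[0,\pi]$. Their moments of order below $2k$ agree, because $\cos^l\varphi$ is orthogonal to $\cos2k\varphi$ for $l<2k$. Moreover,
$$\int_0^\pi|\cos\varphi|\cos2k\varphi\,d\varphi=\frac{2(-1)^{k+1}}{4k^2-1}.$$
So we can name the two laws $\nu_0,\nu_1$ in such a way that $\mathbb E_{\nu_1}|z|-\mathbb E_{\nu_0}|z|\ge1/(\pi k^2)$.

Under the prior $\Lambda_0$, all entries of $z$ are independent with law $\nu_0$. The prior $\Lambda_i$ is the same, except that row $i$ uses $\nu_1$. Choose a worker $i$ that is selected at most $T/m$ times in expectation under $\Lambda_0$. Let $N=\lfloor4T/m\rfloor\le T/2$, and let $\mathcal E$ be the event that $i$ is selected at most $N$ times. By Markov's inequality, $\Pr_{\Lambda_0}(\mathcal E)\ge3/4$.

*Indistinguishability.* Stop the interaction if the algorithm selects $i$ for the $(N+1)$-th time, before it sees the response. The stopped transcript determines whether $\mathcal E$ occurs. Fix all entries of $z$ except $z_{ij}$, and let $P_0$ be the law of the stopped transcript when $z_{ij}=0$.

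By Fact 2, $z_{ij}$ affects only the rounds in which $i$ is selected. In the $t$-th such round, the worker's action $a$ equals $1$ with probability $p_t+\varsigma_t\Delta z_{ij}$. Here $p_t\in[1/4,7/12]$ and $\varsigma_t\in\{-1,0,1\}$ are determined by the commitment. Define
$$\xi_t=\varsigma_t\Delta\,\frac{a-p_t}{p_t(1-p_t)},$$
with $\xi_t=0$ if there is no such round. The likelihood ratio with respect to $P_0$ is
$$\prod_{t=1}^N(1+z_{ij}\xi_t)=\sum_{l\ge0}z_{ij}^l\,E_{l,N},$$
where $E_{l,t}$ is the $l$-th elementary symmetric polynomial in $\xi_1,\dots,\xi_t$.

Under $P_0$, the $\xi_t$ are martingale differences with conditional variance at most $6\Delta^2$. From $E_{l,t}=E_{l,t-1}+\xi_tE_{l-1,t-1}$ we obtain
$$\mathbb EE_{l,t}^2\le\mathbb EE_{l,t-1}^2+6\Delta^2\,\mathbb EE_{l-1,t-1}^2.$$
By induction, $\mathbb EE_{l,N}^2\le\binom Nl(6\Delta^2)^l\le4^{-l}$, since $6N\Delta^2\le1/4$.

Now change the law of $z_{ij}$ from $\nu_0$ to $\nu_1$. The terms with $l<2k$ are unaffected, and every other moment changes by at most $2$. So the law of the stopped transcript moves by at most
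$$\sum_{l\ge2k}\mathbb E|E_{l,N}|\le2\cdot4^{-k}$$
in total variation. This bound survives averaging over the other entries. Changing the $s$ entries of row $i$ one at a time therefore costs at most $2s\,4^{-k}\le1/8$. Hence $\Pr_{\Lambda_i}(\mathcal E)\ge5/8$.

*Regret.* By Hoeffding's inequality, under $\Lambda_i$ all of $H_1,\dots,H_m$ are within $s/(4\pi k^2)$ of their means with probability at least
$$1-2m\exp\!\big(-s/(8\pi^2k^4)\big)\ge7/8.$$
So, with probability at least $1/2$, both this event and $\mathcal E$ occur. Then at least $T/2$ rounds select a worker other than $i$, and each of them costs at least $\Delta s/(2\pi k^2)$. The regret averaged over $\Lambda_i$ is therefore at least
$$\frac{T\Delta s}{8\pi k^2}=\Omega\!\left(\frac{K'\sqrt{nT}}{\ln^2K}\right).$$
Each fixed $z$ defines a product distribution over types, and some $z$ attains this average. Using whichever of the three games gives the largest bound proves the theorem. ∎
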